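\documentclass[aps,preprint,amsmath,amssymb]{revtex4-2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Resonant Tunneling and the Pauli Principle at Finite Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The modified Bloch equations for resonant tunneling describe the limit of infinite bias. Their leading finite-bias correction is obtained in closed form, for arbitrary tunneling widths, interactions and inelastic rates, with an error bound valid at all times and at zero temperature. For a double well these equations predict that the Pauli principle makes the current fall as the inverse of the inelastic rate $\Gamma_{in}$. At any finite bias the law is shown to be $1/\ln^2\Gamma_{in}$, with an explicit coefficient. Even this decrease is due to a shift of the resonance: if the level is retuned, the current stays bounded away from zero.
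\end{abstract}
\maketitle

Transport through coupled quantum wells and dots is commonly described by rate equations for the many-electron density matrix of the device. Gurvitz, Lipkin and Prager \cite{glp} proposed such equations by analogy with the optical Bloch equations and used them to study the exclusion principle in inelastic tunneling. Their most striking prediction was that the current through a double well falls as $1/\Gamma_{in}$ when the relaxation rate $\Gamma_{in}$ grows. The equations, with some additional terms, were later derived microscopically for infinite bias \cite{gp,jfg}. Finite bias has been treated by truncated or formal expansions in the tunneling \cite{wunsch,ped,sw}. The rigorous results known to us require either weak interaction \cite{cmp} or weak coupling to a bath with rapidly decaying correlations \cite{weak}. The correlations of a Fermi sea at zero temperature decay only as $1/t$.

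We obtain here two results that need neither assumption. The first is a corrected set of Bloch equations for a general device, which reduces the error in the stationary state from $O(1/V)$ to $O(V^{-2}\ln V)$ at bias $V$. The second is the exact large-$\Gamma_{in}$ current through the double well of Ref.~\cite{glp}, for arbitrary finite Fermi energies and arbitrary interwell coupling.

Consider a device with finitely many levels, with Fermi operators $d_j$ and occupations $n_j$ ($\hbar=e=1$). Its Hamiltonian $H$ may contain any interaction. As in Ref.~\cite{glp}, the phonons form a memoryless bath. They act through jump operators $L_k$, such as $\sqrt{\Gamma_{in}}\,d_1^\dagger d_0$. Both $H$ and $L_k$ conserve the electron number, and they contribute to the Heisenberg equations the generator
\begin{equation}
{\cal K}=i[H,\cdot\,]+\sum_kD[L_k],\qquad
D[L]X=L^\dagger XL-\tfrac12\{L^\dagger L,X\}.
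\end{equation}

The electron reservoirs are treated exactly. They have flat unbounded bands, zero temperature and Fermi levels $\mu_L$, $\mu_R$. Level $j$ is coupled to its own channel in each reservoir, with widths $\Gamma_{Lj},\Gamma_{Rj}\ge0$ and $\Gamma_j=\Gamma_{Lj}+\Gamma_{Rj}$. The reservoir and tunneling Hamiltonians alone generate the evolution
\begin{equation}
\tau^0_td_j=e^{-\Gamma_jt/2}d_j-i\sqrt{\Gamma_j}\int_0^te^{-\Gamma_j(t-u)/2}b_j(u)\,du,
\qquad \tau_t^0b_j(u)=b_j(u+t).
\label{free}
\end{equation}
Here $b_j(u)$, $u>0$, is the \emph{incoming} Fermi field that reaches level $j$ at time $u$; it is absent if $\Gamma_j=0$. Its state is Gaussian, with
\begin{equation}
\langle b_j^\dagger(u)b_j(u')\rangle=\int\frac{d\omega}{2\pi}f_j(\omega)e^{i\omega(u-u')},\qquad
\Gamma_jf_j=\Gamma_{Lj}\theta(\mu_L-\omega)+\Gamma_{Rj}\theta(\mu_R-\omega).
\label{cov}
\end{equation}
The full evolution $\tau_t$ is the Dyson series in ${\cal K}$ about $\tau^0_t$. It is unital and completely positive, so it does not increase operator norms. The device starts in a state $\sigma_0$ uncorrelated with the reservoirs. Both $\sigma_0$ and the device observables $X$ commute with the electron number.

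At infinite bias $\langle X\rangle_t=\tr(\sigma_0e^{t{\cal L}}X)$, where
\begin{equation}
{\cal L}={\cal D}+{\cal K},\qquad
{\cal D}=\sum_j\big(\Gamma_{Lj}D[d_j^\dagger]+\Gamma_{Rj}D[d_j]\big).
\label{bloch}
\end{equation}
These are the modified Bloch equations in operator form. For finite bias put $\mu_L=V_L$, $\mu_R=-V_R$, $V=\min(V_L,V_R)$, and define
\begin{subequations}
\label{corr}
\begin{align}
{\cal W}X&=X+\sum_j\lambda_j\{d_j,[X,d_j^\dagger]\},\qquad
\lambda_j=\frac1{2\pi}\Big(\frac{\Gamma_{Rj}}{V_R}-\frac{\Gamma_{Lj}}{V_L}\Big),\\
{\cal L}_V&={\cal D}+i[{\cal W}H,\cdot\,]+\sum_kD[{\cal W}L_k]
+\sum_{j,k}\lambda_j\Big(D\big[[d_j^\dagger,L_k]\big]-D\big[[d_j,L_k]\big]\Big).
\end{align}
\end{subequations}
To first order, ${\cal W}$ replaces each $n_j$ by $n_j+\lambda_j$. Our first result is the following.

\emph{Suppose that, on observables, ${\cal L}$ has a simple zero eigenvalue and all its other eigenvalues have negative real parts. Then for all sufficiently large $V$, all $t\ge0$ and all $\sigma_0$,}
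\begin{equation}
\big|\langle X\rangle_t-\tr(\sigma_0\,{\cal W}e^{t{\cal L}_V}{\cal W}X)\big|\le C\|X\|\,r(t),
\qquad r(t)=\frac{\ln V}{V^2}+\frac1{V(1+Vt)},
\label{main1}
\end{equation}
\emph{where $C$ depends only on the device. The uncorrected equations (\ref{bloch}) have an error $O(1/V)$, uniformly in time.}

The assumption says that the Bloch equations relax to a unique stationary state. Below, $C$ and $c$ are positive constants that may change from line to line.

To prove Eq.~(\ref{main1}) we expand about a flat distribution, as in Ref.~\cite{sw}, and represent the remainder by Grassmann noise, as in Ref.~\cite{grass}. Write $f_j=\Gamma_{Lj}/\Gamma_j+\nu_j$, so that $\nu_j(\omega)=0$ for $|\omega|<V$. Let $\eta_j(u),\bar\eta_j(u)$, with $u$ real, be Gaussian Grassmann fields. Their only nonzero covariance, $\E\,\bar\eta_j(u)\eta_j(u')$, is given by Eq.~(\ref{cov}) with $\nu_j$ in place of $f_j$. They can be realized as $\sqrt2\chi_1$ and $\sqrt2\chi_2^\dagger$, where $\chi_{1,2}$ are auxiliary Fermi fields with occupation matrix $(1+\nu_j\sigma_x)/2$. Smeared fields are therefore bounded operators, and the Dyson series below converge in norm.

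Put
\[
\xi_j(t)=-i\sqrt{\Gamma_j}\int_{-\infty}^te^{-\Gamma_j(t-u)/2}\eta_j(u)\,du,
\]
and let $\bar\xi_j(t)$ be its formal conjugate. Then $\E\,\bar\xi_j(t)\xi_j(t)=\lambda_j+O(V^{-3})$, and
\begin{equation}
|\E\,\xi_j(t)\bar\xi_j(s)|\le\frac{C}{V(1+V|t-s|)},\qquad
|\E\,\xi_j(t)\bar\eta_j(u)|\le\frac{C}{V|t-u|}.
\label{decay}
\end{equation}
Indeed, these are proportional to the Fourier transforms of $\nu_j/(\omega^2+\Gamma_j^2/4)$ and $\nu_j/(\omega+i\Gamma_j/2)$. The first function has $L^1$ norm $O(V^{-1})$ and total variation $O(V^{-2})$. The second has total variation $O(V^{-1})$.

For an operator $A$, define $G[A]$ by substituting $b\to b+\eta$, $b^\dagger\to b^\dagger+\bar\eta$ and averaging over $\sigma_0$ and the flat distributions. Wick's theorem gives $\E\,G[A]=\langle A\rangle$. For a device operator $Y$, let $Y^\xi$ be the result of substituting $d\to d+\xi$, $d^\dagger\to d^\dagger+\bar\xi$. Let ${\cal K}^\xi$ be ${\cal K}$ with this substitution made in $H$, $L_k$ and $L_k^\dagger$. Extend all maps to Grassmann coefficients with the usual signs, and set
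\[
F_t(Y)=G[\tau_tY^{-\xi(t)}].
\]
This functional obeys the exact relations
\begin{equation}
\dot F_t(Y)=F_t\big({\cal D}Y+{\cal K}^{\xi(t)}Y\big),\quad
F_0(Y)=\tr(\sigma_0Y^{-\xi(0)}),\quad
\langle X\rangle_t=\E\,F_t(X^{\xi(t)}).
\label{exact}
\end{equation}

To see this, perform the shift $b\to b+\eta$ together with $d\to d+\xi(0)$, and undo the latter shift at the end. By Eq.~(\ref{free}), the joint shift turns $\tau_s^0Y$ into $\tau_s^0Y^{\xi(s)}$. In the Dyson series it thus replaces ${\cal K}$ at time $s$ by ${\cal K}^{\xi(s)}$, and $X$ by $X^{\xi(t)}$. With flat distributions the fields in disjoint time intervals are independent. Averaging over them therefore replaces each $\tau_s^0$ by a semigroup $e^{s{\cal D}}$. Its generator is read off from Eq.~(\ref{free}), and on even operators it is the one in Eq.~(\ref{bloch}). Summing the series gives Eq.~(\ref{exact}).

The essential step is that the noise at time $t$ decouples from the whole previous history. For any monomial $Z$ in $\xi(t),\bar\xi(t)$,
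\begin{equation}
\big|\E[ZF_t(Y)]-\E[Z]\,\E[F_t(Y)]\big|\le C\|Y\|\,r(t).
\label{dec}
\end{equation}
To prove it, let $\delta_\phi$ be the odd derivation that sends $\bar\eta_j(u)$ to $\phi(u)$ and the other Grassmann fields to zero. Wick's theorem gives
\begin{equation}
\E[\xi_j(t)\,\cdots]=\E[\delta_\phi(\cdots)]\qquad\text{for}\quad\phi(u)=\E\,\xi_j(t)\bar\eta_j(u).
\label{parts}
\end{equation}
Factors $\bar\xi_j$ are treated in the same way. For any $\phi$ we have $\delta_\phi G[A]=G[\partial_\phi A]$, where $\partial_\phi$ is the graded commutator with $\int_0^\infty\phi(u)b_j(u)du$. Since Fermi operators are bounded, $\|\partial_\phi A\|\le2\|\phi\|_2\|A\|$. Induction on the degree of $Z$ then yields
\begin{equation}
|\E(Z\,G[A])|\le C\|A\|,
\label{apriori}
\end{equation}
with $C$ independent of time.

Now split the function $\phi$ of Eq.~(\ref{parts}) into its parts $\phi'$ on $u>t-V^2$ and $\phi''$ on $u<t-V^2$. By Eq.~(\ref{decay}), $\|\phi''\|_2\le CV^{-2}$. Since $F_t(Y)$ is a finite sum of terms $Z\,G[\tau_tY']$, Eq.~(\ref{apriori}) gives $|\E[Z\delta_{\phi''}F_t(Y)]|\le C\|Y\|V^{-2}$.

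For the recent part put $\zeta(s)=\delta_{\phi'}\bar\xi_j(s)$, and let $\partial_j$ be the graded commutator with $d_j$. The derivation $\partial_{\phi'}+\zeta(0)\partial_j$ sends $\tau_s^0Y$ to $\zeta(s)\tau_s^0\partial_jY$. Applying it to the Dyson series gives
\begin{equation}
\partial_{\phi'}\tau_tY=\zeta(t)\tau_t\partial_jY-\zeta(0)\partial_j\tau_tY
+\int_0^t\zeta(s)\,\tau_s[\partial_j,{\cal K}]\tau_{t-s}Y\,ds.
\label{duh}
\end{equation}
In $\delta_{\phi'}F_t(Y)$ the first term cancels against the derivative of the explicit $\xi(t)$ in $Y^{-\xi(t)}$.

The function $\zeta(s)$ vanishes for $s\le t-V^2$. At later times it equals $\E\,\xi_j(t)\bar\xi_j(s)$ minus the value of this covariance at $s=t-V^2$, damped at the rate $\Gamma_j/2$. Hence Eq.~(\ref{decay}) gives $|\zeta(0)|+\int_0^t|\zeta|\,ds\le Cr(t)$. Applying Eq.~(\ref{apriori}) to the last two terms of Eq.~(\ref{duh}), and adding the part $\phi''$, we find $|\E[Z\delta_\phi F_t(Y)]|\le C\|Y\|r(t)$. Finally, for $Z=\xi_j(t)Z'$,
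\[
\E[ZF_t]=\E[(\delta_\phi Z')F_t]\pm\E[Z'\delta_\phi F_t],\qquad \E[\delta_\phi Z']=\E[Z],
\]
and Eq.~(\ref{dec}) follows by induction on the degree.

It remains to average the substitutions. For even $Y$, the part of $Y^\xi$ linear in the noise is $\sum_j(\xi_j[d_j^\dagger,Y]+\bar\xi_j[d_j,Y])$, and $\E\,Y^{\pm\xi}={\cal W}Y+O(V^{-2})$. In $\E\,{\cal K}^\xi$, contractions within one factor produce ${\cal W}H$ and ${\cal W}L_k$. Contractions between $L_k^\dagger$ and $L_k$ produce the last sum in Eqs.~(\ref{corr}). Thus $s_t=\E F_t$ satisfies, on observables,
\[
\dot s_t=s_t\circ{\cal L}_V+O(r(t)),\qquad s_0(X)=\tr(\sigma_0{\cal W}X)+O(V^{-2}),
\]
and $\langle X\rangle_t=s_t({\cal W}X)+O(r(t))$. The remainder in $\dot s_t$ vanishes on the identity, since $s_t(1)=1$ and ${\cal L}_V1=0$. Because ${\cal L}_V={\cal L}+O(1/V)$, the maps $e^{t{\cal L}_V}$ are uniformly bounded for large $V$, and they decay as $Ce^{-ct}$ modulo the identity. Duhamel's formula and the bound $\int_0^te^{-c(t-s)}r(s)ds\le CV^{-2}\ln V$ prove Eq.~(\ref{main1}). Duhamel's formula also gives $\|e^{t{\cal L}_V}-e^{t{\cal L}}\|\le C/V$, which proves the statement about the uncorrected equations.

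We turn to examples. As a check, take one level coupled only to the collector and dephased by $L=\sqrt g\,n$. Equations (\ref{corr}) add the term $\lambda g(D[d^\dagger]-D[d])$, and the stationary occupation becomes $(\Gamma_R+g)/2\pi V_R$ to first order. This agrees with the exact answer, the weight of a Lorentzian of width $\Gamma_R+g$ below $\mu_R$.

Next take two single-level wells in series, with interwell coupling $\Omega$ and Coulomb energy $Un_1n_2$. The dc current is the mean of the interwell current operator, which ${\cal W}$ leaves unchanged. The interaction drops out of Eq.~(\ref{bloch}) for this device, but ${\cal W}H$ contains the level shifts $U(\lambda_2n_1+\lambda_1n_2)$. The stationary solution of Ref.~\cite{glp} therefore applies with a shifted detuning:
\begin{subequations}
\begin{align}
I&=\frac{\Gamma_L\Gamma_R}{\Gamma_L+\Gamma_R}\,
\frac{\Omega^2}{\Omega^2+\Gamma_L\Gamma_R/4+\epsilon_V^2\Gamma_L\Gamma_R/(\Gamma_L+\Gamma_R)^2}
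+O\Big(\frac{\ln V}{V^2}\Big),\\
\epsilon_V&=E_2-E_1-\frac U{2\pi}\Big(\frac{\Gamma_L}{V_L}+\frac{\Gamma_R}{V_R}\Big).
\end{align}
\end{subequations}
A shift of this kind was found to first order in the widths in Ref.~\cite{wunsch}. Here it holds for any ratios of $\Gamma_{L,R}$, $\Omega$ and $U$. For $U\Omega\ne0$ and $E_1\ne E_2$ it also shows that the order $1/V$ of the uncorrected error is optimal.

Consider now the inelastic double well of Ref.~\cite{glp}. The emitter feeds level 0 with width $\Gamma_L$. This level relaxes to level 1 of the same well through $L=\sqrt{\Gamma_{in}}\,d_1^\dagger d_0$. Level 2, in the second well, is coupled to the collector with width $\Gamma_R$. The Hamiltonian is
\[
H=\sum_{j=0}^2E_jn_j+\Omega(S+S^\dagger),\qquad S=d_2^\dagger d_1,\qquad\Omega>0.
\]
At infinite bias the current is blocked at every detuning. Indeed, let $P_{n_0n_1}$ be the stationary probabilities given by Eq.~(\ref{bloch}). Then $I=\Gamma_{in}P_{10}=\Gamma_L(P_{00}+P_{01})$. The balance equations for $P_{11}$ and $P_{00}$, with the Schwarz inequality, give $\Gamma_LP_{01}\le2\Omega\sqrt{P_{10}}$ and $\Gamma_LP_{00}\le2\Omega\sqrt{P_{00}P_{01}}$. Hence
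\begin{equation}
I\le\frac{4\Omega^2}{\Gamma_{in}}\Big(1+\frac{4\Omega^2}{\Gamma_L^2}\Big)^2\qquad\text{(infinite bias)}.
\label{block}
\end{equation}

For this device the correction in Eqs.~(\ref{corr}) is $-(\Gamma_L\Gamma_{in}/2\pi V_L)D[d_1^\dagger]$. It grows with $\Gamma_{in}$, so fast relaxation at fixed bias needs a separate treatment. Define
\[
p=\frac12-\frac1\pi\arctan\frac{2(\mu_L-E_0)}{\Gamma_L},\quad
q=\frac12+\frac1\pi\arctan\frac{2(E_2-\mu_R)}{\Gamma_R},\quad
\Delta=\frac{\Gamma_L}{2\pi}\ln\frac{\Gamma_{in}}{\Gamma_L}.
\]
Here $p$ and $q$ are the equilibrium probabilities that levels 0 and 2 are empty, when each is coupled to its reservoir alone. Let $I$ denote either the upper or the lower long-time limit of the time-averaged collector current. Our second result is the following.

\emph{Fix any finite $\mu_{L,R}$ and $E_j$, and any positive $\Gamma_{L,R}$ and $\Omega$. Then for every $\sigma_0$, as $\Gamma_{in}\to\infty$,}
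\begin{equation}
I=\frac{2\pi^2\,p\,q\,\Omega^2}{\Gamma_L\ln^2(\Gamma_{in}/\Gamma_L)}\,\big[1+o(1)\big].
\label{main2}
\end{equation}
\emph{If $E_1-\Delta$ is held fixed instead of $E_1$, then $I$ stays above a positive constant for all large $\Gamma_{in}$.}

The mechanism is as follows. When level 0 is vacant, relaxation cannot damp the tunneling $1\to2$. Once level 1 is empty, fast relaxation keeps level 0 empty as well, at a cost $\Delta$ in hybridization energy. This virtual state has probability $pq\,\Omega^2/\Delta^2$, and the emitter refills it at the rate $\Gamma_L/2$. The product of these two factors is Eq.~(\ref{main2}).

The shift resembles Haldane's logarithm in the Anderson model \cite{haldane}, with $\Gamma_{in}$ in the role of the Coulomb energy. The hole in level 1 acts as the core hole of an x-ray edge problem \cite{nd} with an imaginary potential. Such potentials were studied in Ref.~\cite{nonherm}, and the saturation of the loss rate for an unbounded band was noted in Ref.~\cite{vgk}.

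For the proof put $\Gamma_L=1$ and $\gamma=\Gamma_{in}/2$. Measure $E_0$ and the emitter energies from $\mu_L$, and all other energies from $\mu_R$. This only multiplies $L$ by a phase. Let $H_0\ge0$ be the excitation Hamiltonian of the two separate systems ``emitter and level 0'' and ``collector and level 2''. Let $\Psi_F$ be its ground state with $n_1=1$, and define
\[
U_t=e^{-iH_0t},\qquad K_t=e^{-i{\cal H}t},\qquad{\cal H}=H_0-E_1-i\gamma n_0.
\]
The evolution $U_t$ acts as in Eq.~(\ref{free}), with the exponents $\Gamma_j/2$ replaced by $\Gamma_j/2+iE_j$ for $j=0,2$. Only the joint state of the device and the incoming fields affects the current. We may therefore prepare the initial state by resetting the device in $\Psi_F$.

We represent the phonons by the linear stochastic Schr\"odinger equation \cite{sse}, with a Wiener process $w_t$. Scalar products will include the average over all randomness. The components $x_t=(1-n_1)\Psi_t$ and $y_t=n_1\Psi_t$ obey, in integrated form,
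\begin{equation}
\dot x=-i{\cal H}x-i\Omega Sy,\qquad
dy=-i(H_0y+\Omega S^\dagger x)\,dt+Lx\,dw.
\label{sse}
\end{equation}
By charge conservation, $I$ is the time average of the relaxation flux $J(t)=2\gamma\|n_0x_t\|^2$.

Call a vector $\Phi$ \emph{admissible} if $\|Y\Phi\|\le2\|Y\Psi_F\|$ for every bounded even operator $Y$ built from incoming fields. The state of these fields never changes, so $\|Y\Psi_t\|=\|Y\Psi_F\|$. Device operators of norm at most one preserve admissibility, since they commute with $Y$. So do $U_t$ and $K_t$ for $t\ge0$, since moving $Y$ past them only translates it in time.

We need three facts about $K_t$. The first two hold for admissible $\Phi$, with constants independent of $\gamma$ and $E_1$:
\begin{gather}
\|K_h\Phi-e^{i(E_1-\Delta)h}U_h(1-n_0)\Phi\|\le C(\sqrt h\,\|\Phi\|+h^2),\qquad\gamma^{-1/2}\le h\le1,
\label{A}\\
(1-t/2)\|\Phi\|^2-\|n_0\Phi\|^2-\varepsilon_t\le\|K_t\Phi\|^2\le e^{-t/2}\|\Phi\|^2+\varepsilon_t,
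\label{B}
\end{gather}
where $\varepsilon_t=C(1+t)\gamma^{-1/2}$. The third is that, for fixed $E_1$,
\begin{equation}
\Delta\,{\cal H}^{-1}S\Psi_F\to(1-n_0)S\Psi_F\qquad(\gamma\to\infty).
\label{C}
\end{equation}

To prove Eq.~(\ref{A}), consider one electron with amplitude $\psi$ on level 0 and incoming wave $\varphi(u)$, $0<u<h$. Label the outgoing wave by the same $u$. The propagator over the time $h$ is the contraction
\[
k_\gamma(\psi,\varphi)=\Big(e^{-\kappa h}\psi-i\int_0^he^{-\kappa(h-u)}\varphi(u)\,du,\;\;
\varphi-v_\gamma\varphi-ie^{-\kappa u}\psi\Big).
\]
Here $\kappa=\gamma+\frac12+iE_0$, and $v_\gamma$ has the kernel $\theta(u-u')e^{-\kappa(u-u')}$ on $[0,h]$. The other modes do not feel $\gamma$. The Dyson series in $\gamma n_0$ thus sums to $U_{-h}K_h=e^{iE_1h}\Lambda(k_0^\dagger k_\gamma)$, where $\Lambda(k)$ applies $k$ to every electron. The derivative of $\Lambda(k)$ in a rank-one direction is $\Lambda(k)$ placed between a creation and an annihilation operator. Hence $\|\Lambda(k)-\Lambda(k')\|\le\|k-k'\|_1$ for contractions, with the trace norm on the right.

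Up to $O(\sqrt h)$ in trace norm, $k_\gamma=0\oplus(1-v_\gamma)$ and $k_0=1\oplus(1-v_0)$. Also $\|v_0^\dagger v_\gamma\|_1\le h^2$. The operator $v_\gamma$ is the compression to $[0,h]$ of the Fourier multiplier $(\kappa-i\omega)^{-1}$. The Hermitian part of $v_0^\dagger+v_\gamma$ is therefore positive, with trace $h$. Write its anti-Hermitian part as $ia$. Then $a$ has Hilbert--Schmidt norm at most $h$, and it is the compression of the integrable multiplier
\[
\alpha(\omega)=\frac{\omega-E_0}{(\omega-E_0)^2+(\gamma+\frac12)^2}-\frac{\omega-E_0}{(\omega-E_0)^2+\frac14}.
\]
It follows that $\|k_0^\dagger k_\gamma-0\oplus e^{-ia}\|_1\le C\sqrt h$. Thus, in operator norm,
\[
U_{-h}K_h=e^{iE_1h}(1-n_0)e^{-iQ}+O(\sqrt h),
\]
where $Q$ is the quadratic form in the incoming field with matrix $a$.

The mean of $Q$ in $\Psi_F$ is $\int\alpha(\omega)N_\omega\,d\omega/2\pi$, where
\[
N_\omega=\frac2\pi\int_{-\infty}^0\frac{\sin^2[(\omega-\omega')h/2]}{(\omega-\omega')^2}\,d\omega',\qquad
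|N_\omega-h\theta(-\omega)|\le\min(h,|\omega|^{-1}).
\]
Since $|\alpha|\le C/(1+|\omega|)$ and $\int_{-\infty}^0\alpha\,d\omega/2\pi=\Delta+O(1)$, we get $\langle Q\rangle=\Delta h+O(h\ln(2/h))$. For the fluctuations we use the Gaussian identity $\langle e^{\pm Q/h}\rangle=\det[1+f(e^{\pm a/h}-1)]$ \cite{klich}, where $f$ is the occupation operator. Together with $e^s-1\le s+s^2$ for $|s|\le1$, it gives $\langle e^{\pm(Q-\langle Q\rangle)/h}\rangle\le e$. The event $|Q-\langle Q\rangle|>\sqrt h$ therefore has probability at most $2e^{1-1/\sqrt h}\le Ch^4$. The component of an admissible vector on this event has norm $O(h^2)$, which proves Eq.~(\ref{A}).

To prove Eq.~(\ref{B}), note that $d_0K_s=K_sd_0(s)$, where
\begin{equation}
d_0(s)=e^{-\kappa s}d_0+\beta_s,\qquad
\beta_s=-i\int_0^se^{-\kappa(s-u)}b_0(u)\,du,\qquad\|\beta_s\|^2\le\frac1{2\gamma}.
\label{beta}
\end{equation}
Taking $h=t$ in $k_\gamma$, we have $K_t^\dagger K_t=\Lambda(k_\gamma^\dagger k_\gamma)$. Here $1-k_\gamma^\dagger k_\gamma$ is the one-particle matrix of $N=2\gamma\int_0^td_0(s)^\dagger d_0(s)\,ds$. Diagonalizing this matrix shows that $1-N\le K_t^\dagger K_t\le e^{-N}$. By Eq.~(\ref{beta}),
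\[
N=\vartheta n_0+M+O(\gamma^{-1/2}),\qquad0\le\vartheta\le1,\qquad M=2\gamma\int_0^t\beta_s^\dagger\beta_s\,ds,
\]
in operator norm, and $M$ commutes with $n_0$.

In $\Psi_F$ we have $\langle\beta_s^\dagger\beta_s\rangle=\int_{-\infty}^0|\kappa-i\omega|^{-2}d\omega/2\pi+O(e^{-\gamma s}/\gamma)$, so that $\langle M\rangle=t/2+O((1+t)/\gamma)$. The matrix $2\gamma v_\gamma^\dagger v_\gamma$ of $M$ has norm at most $2/\gamma$ and trace at most $t$. The variance of $M$ is therefore at most $2t/\gamma$. Hence $\|(M-t/2)\Phi\|\le\varepsilon_t$ for admissible $\Phi$. Inserting this in the two bounds on $K_t^\dagger K_t$ gives Eq.~(\ref{B}).

To prove Eq.~(\ref{C}), expand $d_0$ in the eigenmodes of $H_0$. Let $a_l$, $l\ge0$, be its normalized component in the filled shell $-2^{l+1}<\omega<-2^l$. This component has Lorentzian weight $\rho_l\ge c2^{-l}$. From $\{d_0,a_l^\dagger\}=\sqrt{\rho_l}$ we get $\sqrt{\rho_l}\|\Phi\|\le\|a_l^\dagger\Phi\|+\|d_0\Phi\|$ for every $\Phi$. Thus $\rho_l\le2(a_la_l^\dagger+n_0)$. Multiply by $2^l$, sum over $2^{l+1}\le\gamma$, and use $H_0\ge\sum_l2^la_la_l^\dagger$. For large $\gamma$ the result is
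\[
H_0+\gamma n_0\ge c\Delta.
\]
The Hermitian part of $(1+i){\cal H}$ is $H_0-E_1+\gamma n_0$. Therefore $({\cal H}/\Delta-z)^{-1}$ exists and is uniformly bounded on a fixed disk about $z=0$. For ${\rm Im}\,z>0$, Eq.~(\ref{A}) and dominated convergence give
\[
({\cal H}/\Delta-z)^{-1}S\Psi_F=i\int_0^\infty e^{izs}K_{s/\Delta}S\Psi_F\,ds\;\to\;\frac{(1-n_0)S\Psi_F}{1-z}.
\]
Vitali's theorem extends the convergence to $z=0$, which proves Eq.~(\ref{C}).

We can now relate the current to the probability that level 1 is empty. For $t\ge1$ and $\ell=\gamma^{-1/4}$,
\begin{equation}
\frac1\ell\int_t^{t+\ell}J(s)\,ds=\frac12\|x_t\|^2+O(\gamma^{-1/8}).
\label{flux}
\end{equation}
To show this we use the integrated equation
\begin{equation}
x_{t+s}=K_sx_t-i\Omega\int_0^sK_{s-u}Sy_{t+u}\,du.
\label{xint}
\end{equation}
Applied over a unit time, together with Eq.~(\ref{beta}), it gives $\|n_0x_t\|\le C\gamma^{-1/2}$. Next use the identity $2\gamma\int_0^\ell\|n_0K_s\Phi\|^2ds=\|\Phi\|^2-\|K_\ell\Phi\|^2$. By Eq.~(\ref{B}), the first term of Eq.~(\ref{xint}) alone would give $\int J=\frac\ell2\|x_t\|^2+O(\ell^2)$. By the same identity and Minkowski's inequality, the second term changes $(\int J)^{1/2}$ by at most $\Omega\ell$. This proves Eq.~(\ref{flux}).

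It remains to find $\|x_t\|$ at late times. Take a window $[t_0,t_0+2T]$ with $t_0,T\ge1$, and put $m=\gamma^{-1/16}+\sup\|x_t\|$, with the supremum over the window. Define
\[
\tilde y=y_{t_0}\pm d_1^\dagger x_{t_0},\qquad z_s=y_{t_0+s}-U_s\tilde y,
\]
with an independent random sign. The vector $\tilde y$ has $n_1=1$ and gives the incoming fields the same state as $\Psi_F$. Thus $\tilde y$ and $z_s$ are admissible. Equations (\ref{sse}) and (\ref{flux}) and the It\^o isometry give, within the window,
\begin{equation}
\|z_{s+h}-U_hz_s\|\le C\sqrt h\,m\quad(\ell\le h\le1),\qquad\|z_s\|\le CTm.
\label{z}
\end{equation}

Moreover, for any even operator $B$ built from $d_0$, $d_2$, the incoming fields and their adjoints,
\begin{equation}
\langle U_T\tilde y,BU_T\tilde y\rangle=\langle\Psi_F,B\Psi_F\rangle+O(\|B\|e^{-cT}).
\label{forget}
\end{equation}
Indeed, expand $B$ in the sixteen Majorana monomials of the two levels. The coefficients are incoming operators of norm at most $\|B\|$. By Eq.~(\ref{free}), $U_{-T}BU_T$ is then within $C\|B\|e^{-cT}$ of an even incoming operator, on which $\tilde y$ and $\Psi_F$ agree.

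Let $E_1$ be fixed, and take $T=\ln^2\Delta$. Equation (\ref{xint}) reads
\begin{gather}
x_{t_0+2T}=K_Tx_{t_0+T}-i\Omega RU_T\tilde y-i\Omega\int_0^Tg(s)\,ds,
\label{three}\\
R=\int_0^TK_{T-s}SU_s\,ds,\qquad g(s)=K_{T-s}Sz_{T+s}.\nonumber
\end{gather}
The first term is $o(1/\Delta)$ by Eq.~(\ref{B}).

For the second term, note that $U_{-t}K_t$ is a Dyson series in the operators $U_{-u}n_0U_u$ with $u\ge0$. Hence $R^\dagger R=n_1B$, with $B$ as in Eq.~(\ref{forget}) and $\|B\|\le T^2$. It follows that $\|RU_T\tilde y\|=\|R\Psi_F\|+o(1/\Delta)$. Since $R\Psi_F=-i(1-K_T){\cal H}^{-1}S\Psi_F$, Eqs.~(\ref{C}) and (\ref{B}) give
\[
\Delta\|R\Psi_F\|\to\|(1-n_0)S\Psi_F\|=\sqrt{pq}.
\]

The third term is small because $g$ oscillates. Take the half period $h=\pi/(\Delta-E_1)$. For $s\le T-2h$,
\[
g(s)+g(s+h)=K_{T-s-2h}K_h\big[K_hSz_{T+s}+Sz_{T+s+h}\big].
\]
Use Eqs.~(\ref{A}) and (\ref{z}) and the bound $\|[U_h,d_j]\|\le C\sqrt h$, which follows from Eq.~(\ref{free}). They show that the bracket equals $n_0U_hSz_{T+s}+O(\sqrt h\,Tm+h^2)$. By Eq.~(\ref{A}) again, $K_h$ annihilates $n_0U_hSz_{T+s}$ up to the same error. The end intervals contribute $O(hTm)$. Hence $\|\int_0^Tg\,ds\|\le C(T^2\sqrt h\,m+Th^2)$, where $T^2\sqrt h\to0$ and $Th^2=o(1/\Delta)$.

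Collecting the three terms of Eq.~(\ref{three}), we have, uniformly in $t_0$,
\[
\Big|\,\|x_{t_0+2T}\|-\Omega\sqrt{pq}/\Delta\,\Big|\le o(1)\,m+o(1/\Delta).
\]
Letting $t_0\to\infty$ first shows that $\limsup_t\|x_t\|=O(1/\Delta)$. Substituting this back shows that the upper and lower limits of $\|x_t\|$ are both $[1+o(1)]\,\Omega\sqrt{pq}/\Delta$. Equation (\ref{flux}) now gives $I=[1+o(1)]\,pq\,\Omega^2/2\Delta^2$, which is Eq.~(\ref{main2}).

Finally, let $E_1-\Delta$ be fixed. The phase factor in Eq.~(\ref{A}) is then $1+O(h)$. Apply Eq.~(\ref{xint}) on $[t_0+T,t_0+T+h]$ with $h\le1$. Equations (\ref{A}) and (\ref{z}) give
\[
2m\ge\Omega h\big(\|(1-n_0)SU_T\tilde y\|-C\sqrt h-CTm\big)-C\gamma^{-1/2}.
\]
By Eq.~(\ref{forget}), the square of the norm on the right is $pq+O(e^{-cT})$. Choose $T$ large and $h$ small, both independent of $\gamma$. For large $\gamma$ it follows that $\|x_t\|$ reaches a fixed value $c>0$ in every window. Equation (\ref{xint}) also gives $\|x_{t+s}\|\le\|x_t\|+\Omega s$, so $\|x_t\|\ge c/2$ throughout the preceding interval of length $c/2\Omega$. By Eq.~(\ref{flux}), the mean current is bounded below independently of $\gamma$. This completes the proof.

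The limits of large bias and fast relaxation thus do not commute. The suppression (\ref{block}) holds at every detuning when the bias is infinite, whereas at any finite bias the maximum of the current over $E_1$ does not tend to zero. We expect the difference to be most visible when the emitter Fermi level lies within a few widths of $E_0$, where $p$ is appreciable. The law (\ref{main2}) itself sets in slowly, since it needs $\Delta$ to be large. In a real structure the model also requires $\Gamma_{in}$ to be small compared with $E_0-E_1$ and with the band widths. As for Eq.~(\ref{main1}), it keeps the device fixed while $V$ grows, so it does not cover Coulomb blockade, where some addition energies lie outside the bias window.

\begin{thebibliography}{99}
\bibitem{glp} S. A. Gurvitz, H. J. Lipkin, and Ya. S. Prager, \emph{Resonant Tunneling and the Pauli Principle}, preprint WIS-93/69/July-PH (arXiv, July 1993).
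\bibitem{gp} S. A. Gurvitz and Ya. S. Prager, Phys. Rev. B \textbf{53}, 15932 (1996).
\bibitem{jfg} T. Jin, M. Filippone, and T. Giamarchi, Phys. Rev. B \textbf{102}, 205131 (2020).
\bibitem{wunsch} B. Wunsch, M. Braun, J. K\"onig, and D. Pfannkuche, Phys. Rev. B \textbf{72}, 205319 (2005).
\bibitem{ped} J. N. Pedersen, B. Lassen, A. Wacker, and M. H. Hettler, Phys. Rev. B \textbf{75}, 235314 (2007).
\bibitem{sw} R. B. Saptsov and M. R. Wegewijs, Phys. Rev. B \textbf{90}, 045407 (2014).
\bibitem{cmp} H. D. Cornean, V. Moldoveanu, and C.-A. Pillet, Commun. Math. Phys. \textbf{331}, 261 (2014).
\bibitem{weak} M. Merkli, Ann. Phys. \textbf{412}, 167996 (2020); J. Agerskov and F. Nathan, arXiv:2603.04504; T. Ikeuchi and T. Mori, arXiv:2604.21366; J.-H. Pei and J.-F. Chen, arXiv:2611.24911.
\bibitem{grass} X. Zhao, W. Shi, L.-A. Wu, and T. Yu, Phys. Rev. A \textbf{86}, 032116 (2012); L. Han, V. Chernyak, Y.-A. Yan, X. Zheng, and Y. Yan, Phys. Rev. Lett. \textbf{123}, 050601 (2019).
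\bibitem{haldane} F. D. M. Haldane, Phys. Rev. Lett. \textbf{40}, 416 (1978).
\bibitem{nd} P. Nozi\`eres and C. T. De Dominicis, Phys. Rev. \textbf{178}, 1097 (1969).
\bibitem{nonherm} F. Tonielli, N. Chakraborty, F. Grusdt, and J. Marino, arXiv:2003.07378; M. Stefanini and J. Marino, arXiv:2310.00039.
\bibitem{vgk} A.-M. Visuri, T. Giamarchi, and C. Kollath, arXiv:2209.01686.
\bibitem{sse} A. Barchielli and M. Gregoratti, \emph{Quantum Trajectories and Measurements in Continuous Time} (Springer, Berlin, 2009).
\bibitem{klich} I. Klich, arXiv:cond-mat/0209642.
\end{thebibliography}
\end{document}
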